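# Minimax matchings on random quadrangulations and Liouville quantum gravity spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimax matching length between $n$ red and $n$ blue random faces of a uniform quadrangulation with $n$ faces is $n^{1/10+o(1)}$, and that its counterpart on the Brownian sphere is $n^{-3/20+o(1)}$. We determine the exponent on every $\gamma$-Liouville quantum gravity sphere, where it takes one of two forms depending on $\gamma$. The proofs rest on a matching theorem for spheres in which the volume that a ball can cut off is controlled at every scale.

## 1 Introduction

**Minimax matching in uniform quadrangulations.** Let $(S,D)$ be a metric space with a probability measure $\mu$, and let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent points with law $\mu$. The *minimax matching length* and the *$L^p$ matching cost* are
$$M_\infty=\min_\sigma\max_i D(X_i,Y_{\sigma(i)}),\qquad M_p=\min_\sigma\Big(\frac1n\sum_i D(X_i,Y_{\sigma(i)})^p\Big)^{1/p},$$
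where $\sigma$ ranges over the permutations of $\{1,\dots,n\}$. We write $Z_n=n^{c+o(1)}$ if $\log Z_n/\log n\to c$ in probability.

On the unit square, $M_\infty$ has order $n^{-1/2}(\log n)^{3/4}$ by a theorem of Leighton and Shor [LS]. On the cube of dimension $d\ge3$ it has order $(\log n/n)^{1/d}$ [SY]. In both cases it is, up to logarithms, the distance between neighbouring points. We show that this fails on random surfaces, and we find the correct exponent.

Let $Q_n$ be a uniform rooted planar quadrangulation with $n$ faces. The distance between two faces is the graph distance between their vertex sets.

**Theorem 1.** *Given $Q_n$, let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent uniform faces. Then $M_\infty=n^{1/10+o(1)}$.*

The exponent comes from regions attached by a narrow neck, the "baby universes" of [JM]. A region with $v$ faces carries an excess of about $\sqrt v$ points of one colour. If its boundary has diameter $r$, only about $r^4$ points can leave it through pairs of length at most $r$. The largest such region has $v\approx r^{4/3}n^{2/3}$, and the equation $\sqrt v=r^4$ gives $r=n^{1/10}$.

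**Liouville quantum gravity and the Brownian sphere.** Fix $\gamma\in(0,2)$ and set $Q=2/\gamma+\gamma/2$. Let $h$ be a whole-plane Gaussian free field (GFF) with zero average on the unit circle. The field $h-2Q\log\max(|z|,1)$ defines a Liouville quantum gravity (LQG) measure [DS] and metric [DDDF, GM1]. By the coordinate change rule [DS, GM2], both extend to the Riemann sphere, and their joint law is invariant under $z\mapsto1/z$.

We normalize mass and diameter to $1$ and call the result the *$\gamma$-LQG sphere*. Its dimension is denoted by $d_\gamma$, and $d_\gamma>2$ [DGw].

**Theorem 2.** *Let $d=d_\gamma$, $\kappa=\gamma^2/4$, and*
$$\beta=d(1-\kappa),\qquad a=\frac1{2(d-1)},\qquad b=\frac1{d(1+\kappa)}. \tag{1}$$
*Almost surely, conditionally on the $\gamma$-LQG sphere,*
$$M_\infty=n^{-\min(a,b)+o(1)}.$$
*If $\beta<2$, then also $M_p=n^{-b(1+d/p)+o(1)}$ for every finite $p\ge p_*:=2d(d-1)/(2-\beta)$.*

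The exponent $b$ is due to small necks, and $a$ to macroscopic cuts. We have $b<a$ exactly when $\beta<2$. Both regimes occur: $\beta=4/3$ for $\gamma=\sqrt{8/3}$, while $\beta>2$ for small $\gamma$ because $d_\gamma-2\ge c\gamma^{4/3}/\log(1/\gamma)$ [DGo, DGw].

By [AHS, Theorem 1.2], the field above plus a constant is a uniform embedding of the quantum sphere. The two surfaces therefore have the same almost sure scale-invariant properties. For $\gamma=\sqrt{8/3}$ the quantum sphere is the Brownian sphere [MS, GM1], and $d_\gamma=4$.

**Corollary 3.** *On the Brownian sphere, $M_\infty=n^{-3/20+o(1)}$, and $M_p=n^{-3/20-3/(5p)+o(1)}$ for every $p\ge36$.*

**Hulls and matchings.** All our upper bounds follow from one statement. A *surface* is a geodesic space of diameter $1$, homeomorphic to the two-sphere, with a Borel probability measure $\mu$. Write $B(x,r)$ for the closed ball, and define the *hull volume*
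$$H(x,r)=1-\sup\{\mu(U):U\text{ is a component of }S\setminus B(x,r)\},$$
with $\sup\emptyset=0$. It increases when the ball increases.

Consider a sequence of surfaces $S_n$, with $n$ points of each colour sampled on $S_n$. We write $u\lesssim v$ if, for every $\zeta>0$, we have $u\le n^\zeta v$ for large $n$, uniformly in the points, radii and sets involved. Fix any $d>2$ and $\kappa\in(0,1)$, and define $\beta,a,b,p_*$ as in Theorem 2. We use three conditions, each for $n^{-1/d}\le r\le1$:

- **(V)** $r^d\lesssim\mu(B(x,r))\lesssim r^d$;
- **(H)** $H(x,r)\lesssim r^\beta$;
- **(T)** for $t>0$, the set $\{x:H(x,r)>t\}$ has outer measure $\lesssim(r^d/t)^{1/\kappa}$.

The upper bounds hold trivially for $r>1$.

**Theorem 4.** *Let $\varepsilon>0$. Under (V) and (H), we have $M_\infty\le n^{-\min(a,b)+\varepsilon}$ with probability tending to $1$. If (T) also holds, $\beta<2$ and $p_*\le p<\infty$, then $M_p\le n^{-b(1+d/p)+\varepsilon}$ with probability tending to $1$.*

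We now compare with earlier work. The Euclidean minimax bounds were extended to Lipschitz domains with densities bounded above and below in [GS]. On general metric spaces, the results of [BL, WB] give the exponent $1/d$ for $p\le d/2$. For larger $p$ they only place the cost between $n^{-1/d+o(1)}$ and $n^{-1/(2p)+o(1)}$, and they give no upper bound for $p=\infty$. We know of no published treatment of the minimax problem on random surfaces.

On the geometric side, [LGL] and [Ri] prove isoperimetric inequalities for sets containing a fixed point. Lehéricy [Le] proves one for all sets of faces of $Q_n$, by bounding all hulls at all scales and then reducing to sets with connected boundary. We use his hull bound for Theorem 1, and the same two-step scheme for Theorem 4. Checking Hall's condition along boundaries is the method of [LS]. Comparing the sample with $\mu$ on successively finer partitions is classical; see [AKT, BL, WB].

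**Plan of the paper.** Section 2 derives Theorems 1 and 2 from Theorem 4 and two geometric propositions. These are proved in Section 3 for quadrangulations and in Section 4 for LQG. Section 5 proves Theorem 4, and Section 6 states what remains open.

## 2 Proof of the matching theorems

The lower bounds require the existence of necks:

- **(N)** for every small $\eta>0$ there are Borel sets $A_n\subset S_n$ with
$$\operatorname{diam}\partial A_n\lesssim n^{-b-\eta},\qquad\min(\mu(A_n),1-\mu(A_n))\gtrsim n^{-\beta(b+\eta)-\eta}.$$

We turn $Q_n$ into a surface by making each face a unit square, then normalizing area and diameter. Before normalization, the distance between two vertices lies between half their graph distance and their graph distance. The diameter is $n^{1/4+o(1)}$ [CS].

**Proposition 5.** *With $d=4$ and $\kappa=2/3$, the surfaces $Q_n$ satisfy (V), (H) and (N) in probability. That is, for fixed $\zeta$ and $\eta$, the inequalities hold with a factor $n^\zeta$ with probability tending to $1$.*

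**Proposition 6.** *With $d=d_\gamma$ and $\kappa=\gamma^2/4$, the $\gamma$-LQG sphere, seen as a constant sequence, almost surely satisfies (V), (H), (T) and (N). It also contains a loop of finite length that separates two sets of positive measure.*

**Lemma 7.** *Let $A\subset S_n$ be a Borel set and let $s>0$, both depending on $n$. Put $v=\mu(A)(1-\mu(A))$ and $w=\mu\{x:D(x,\partial A)\le s\}$. If $nv\to\infty$ and $w=o(\sqrt{v/n})$, then with probability tending to $1$,*
$$M_\infty\ge s,\qquad M_p^p\ge\frac{s^p}{\log n}\sqrt{v/n}.$$

*Proof.* Let $\Delta=\sum_i(\mathbf 1_A(X_i)-\mathbf 1_A(Y_i))$. By the central limit theorem, $\Delta/\sqrt{2nv}$ converges to a standard Gaussian variable.

In any matching, at least $|\Delta|$ pairs have exactly one point in $A$. A geodesic joining such a pair meets $\partial A$. So if the pair has length at most $s$, its point $X_i$ is within distance $s$ of $\partial A$. The expected number of such $X_i$ is $nw=o(\sqrt{nv})$. Hence, with probability tending to $1$, every matching has at least $\sqrt{nv}/\log n$ pairs longer than $s$. ∎

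*Proof of Theorem 2.* The upper bounds follow from Theorem 4 and Proposition 6.

Apply Lemma 7 to the sets in (N), with $s=n^{-b-\eta}$. By (V), $w\lesssim n^{-db-d\eta}$. Since $1+\beta b=2db$,
$$\sqrt{v/n}\gtrsim n^{-db-(\beta+1)\eta/2}.$$
As $\beta+1<2d$ and $\beta b<1$, the hypotheses of the lemma hold for small $\eta$. Letting $\eta\to0$ gives $M_\infty\ge n^{-b+o(1)}$ and $M_p^p\ge n^{-b(p+d)+o(1)}$.

Next let $A$ be one side of the loop in Proposition 6, and take $s=n^{-a-\eta}$. The loop is covered by $O(1/s)$ balls of radius $s$, so $w\lesssim s^{d-1}=n^{-1/2-(d-1)\eta}$. Here $v$ is a positive constant. Lemma 7 gives $M_\infty\ge n^{-a+o(1)}$. ∎

*Proof of Theorem 1.* Here $a=1/6$ and $b=3/20$. Fix $\eta$. Proposition 5 remains true if $\zeta$ is replaced by a sequence tending to $0$ slowly enough. Theorem 4 and the argument with (N) above apply to any sequence of quadrangulations satisfying the resulting bounds.

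So $M_\infty=n^{-3/20+o(1)}$ on the normalized surface, and $M_\infty=n^{1/10+o(1)}$ before normalization. Replacing points by the faces containing them changes distances by at most a factor $2$ and an additive constant. ∎

## 3 Balls, hulls and necks in uniform quadrangulations

We use the Cori–Vauquelin–Schaeffer bijection [CS, LGM]. A *labelled tree* is a rooted plane tree with integer labels $\ell$ that vanish at the root and change by at most $1$ along edges. There are $3^k\mathrm{Cat}_k$ such trees with $k$ edges.

Join each corner to its *successor*, the next corner in contour order with label smaller by one, or to an extra vertex $v_*$ if there is none. Applied to a uniform labelled tree, this produces $Q_k$ with a uniform vertex $v_*$. We need three standard properties:

- A vertex $x$ of the tree is at distance $\ell(x)-\min\ell+1$ from $v_*$.
- The root of the tree is the endpoint of the root edge farther from $v_*$.
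- For corners $c,c'$, with $[c,c']$ the contour interval from $c$ to $c'$,
$$d_{\rm gr}(c,c')\le\ell(c)+\ell(c')-2\min_{[c,c']}\ell+2. \tag{2}$$

### 3.1 Volumes of balls and hulls

**Lemma 8.** *For integers $k,r,t\ge1$, the probability that some ball of radius $r$ in $Q_k$ has more than $t$ vertices is at most $Ck^4(1+r^{-4}/64)^{-t}$.*

*Proof.* Consider a Galton–Watson tree with offspring law $(2^{-i-1})_{i\ge0}$, root label $j$, and independent uniform label increments in $\{-1,0,1\}$. Let $N$ be the number of vertices with label at most $r$. Put $z=1+r^{-4}/64$ and
$$f_j=\mathbb E_j[z^N;\text{ all labels are positive}].$$
Write $\bar f_j=(f_{j-1}+f_j+f_{j+1})/3$, and let $z_j=z$ for $j\le r$ and $z_j=1$ otherwise. Decomposing at the root and truncating by height, we see that $f$ is the increasing limit of the iteration $f_j\mapsto z_j/(2-\bar f_j)$ for $j\ge1$, started from $0$, with $f_0=0$.

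Let $g_j=1-u_j$ with $u_j=\frac14(j+r)^{-2}$. For $j\ge1$ we have $\bar u_j-u_j\ge\frac12(j+r)^{-4}$ and $u_j\bar u_j\le\frac14(j+r)^{-4}$. Hence
$$g_j(2-\bar g_j)=1+\bar u_j-u_j-u_j\bar u_j\ge1+\tfrac14(j+r)^{-4}\ge z_j.$$
By induction, $f_j\le g_j\le1$.

The tree has $k$ edges with probability at least $ck^{-3/2}$. Once the minimal label is shifted to $1$, the root label has at most $k+1$ possible values. By Markov's inequality, the ball around $v_*$ has more than $t$ vertices with probability at most $Ck^{5/2}z^{-t}$. Finally, $v_*$ is uniform among $k+2$ vertices. ∎

We also quote two results from [Le, Section 5]. Let $\mathcal B(z,R)$ be the union of the faces incident to a vertex within distance $R-1$ of $z$. Its hull is obtained by adding all complementary components except the one with most faces. For every small $\varepsilon>0$, with probability tending to $1$:

- **(a)** for every integer $R\in[n^\varepsilon,n^{1/4}]$, the map $Q_n$ is covered by sets $\mathcal B(z,R)$ that each contain at least $R^4n^{-\varepsilon}$ vertices;
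- **(b)** for every power of two $R\in[n^\varepsilon,n^{1/4-\varepsilon}]$, it is covered by sets $\mathcal B(z,R/2)$ for which the hull of $\mathcal B(z,R)$ has at most $R^{4/3}n^{2/3+\varepsilon}$ faces.

*Proof of (V) and (H) in Proposition 5.* The maximal degree of $Q_n$ is $O(\log n)$ with probability tending to $1$, by [GW] and Tutte's bijection. So vertex counts and face counts are comparable up to logarithms. Lemma 8 gives the upper bound in (V), and (a) gives the lower bound.

Before normalization, every ball of radius $R/10$ lies in one of the sets $\mathcal B(z,R)$ of (b). Its hull volume is therefore at most $(Rn^{-1/4})^{4/3}n^\varepsilon$, which is (H).

Radii outside the ranges in (a) and (b) cost a factor $n^{O(\varepsilon)}$. For these we use monotonicity, and the fact that a ball of radius $R$ has area at least $c\min(1,R^2)$. ∎

### 3.2 Existence of necks

*Proof of (N) in Proposition 5.* Put $r=\lfloor n^{1/10-\eta}\rfloor$ and $v=\lfloor n^{4/5-7\eta/3}\rfloor$. We first find a large subtree whose labels never drop by more than $r$, by a second moment argument.

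Let $\pi_k$ be the probability that a uniform labelled tree with $k$ edges has all labels at least $-r$. This event says that the root of the tree is within distance $r+1$ of $v_*$. If $V_k(r)$ is the number of vertices within distance $r$ of the root vertex of $Q_k$, then
$$\mathbb E V_k(r)\le(k+2)\pi_k\le\mathbb EV_k(r+1).$$
Lemma 8 and (a), applied to $Q_k$, give
$$\pi_k\lesssim \frac{r^4}{k+1}\quad(k\le n),\qquad\pi_k\gtrsim\frac{r^4}k\quad(v\le k\le2v). \tag{3}$$

Let $\mathcal G$ be the set of labelled trees with between $v$ and $2v$ edges and all labels at least $-r$. Writing $|t|$ for the number of edges,
$$g:=\sum_{t\in\mathcal G}12^{-|t|}=\sum_{k=v}^{2v}4^{-k}\mathrm{Cat}_k\,\pi_k\gtrsim r^4v^{-3/2}.$$
In the tree coding $Q_n$, call $x$ *good* if the subtree rooted at $x$, with labels shifted by $-\ell(x)$, belongs to $\mathcal G$. Let $N$ be the number of good vertices.

Removing a given subtree $t$ leaves a labelled tree with $n-|t|$ edges and a marked leaf. The proportion of leaves in a large uniform plane tree tends to $1/2$, and $v=o(n)$. Hence $\mathbb EN\sim ng/2$. Removing two subtrees shows in the same way that the expected number of ordered pairs of good vertices, neither an ancestor of the other, is asymptotic to $(ng/2)^2$.

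Suppose now that $x$ and $y$ are good, and that $y$ equals $x$ or descends from it. The subtree at $x$ is then obtained by grafting an element of $\mathcal G$ on a leaf of a tree with at most $v$ edges and labels at least $-r$. By (3), the expected number of such pairs is at most
$$Cng\sum_{k=0}^v(k+1)4^{-k}\mathrm{Cat}_k\,\pi_k\lesssim ng\sum_{k\ge1}k^{-1/2}\min(1,r^4/k)\lesssim ngr^2.$$
Since $ng/r^2\gtrsim nr^2v^{-3/2}\gtrsim n^{3\eta/2}$, Chebyshev's inequality gives $\mathbb P(N>0)\to1$.

Let $x$ be good, and let $U$ be the set of its strict descendants. We claim that every edge of $Q_n$ leaving $U$ has an endpoint within distance $r+2$ of $x$. Let $I$ be the contour interval from the first to the last corner of $x$. There are three cases.

- If both corners of the edge lie in $I$, one endpoint is $x$.
- If $c\in I$ has its successor outside $I$, all labels from $c$ to the end of $I$ are at least $\ell(c)$.
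- If $c\in I$ is the successor of a corner outside $I$, all labels from the start of $I$ to $c$ are at least $\ell(c)$.

In the last two cases, (2) gives $d_{\rm gr}(c,x)\le\ell(x)-\ell(c)+2\le r+2$. This proves the claim.

Let $A$ be the union of the faces with all their vertices in $U$. A face with vertices both in and outside $U$ has all its vertices within distance $r+4$ of $x$. These faces cover $\partial A$, which thus has diameter $O(r)$.

By Lemma 8, with probability tending to $1$ at least $v/2$ vertices of $U$ are farther than $r+4$ from $x$. All their faces belong to $A$, so $A$ has at least $v/8$ faces. Its complement has at least $(n-2v)/4$ faces. After normalization this is (N). ∎

## 4 Hulls and necks in Liouville quantum gravity

### 4.1 Preliminaries

Write $\mathbb D(z,\rho)$ for an open Euclidean disk and $h_\rho(z)$ for the circle average of $h$. Let $\mu_h,D_h$ be the measure and metric associated with $h$. On $\mathbb D(0,2)$ they agree with $\mu,D$ up to random multiplicative constants. By the symmetry $z\mapsto1/z$, it suffices to prove (V), (H) and (T) for centres in the closed unit disk. A *dyadic* number is one of the form $2^{-k}$ with $k\ge0$.

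We use the following results.

1. The metric $D_h$ is locally bi-Hölder equivalent to the Euclidean metric [DFGPS, Theorem 1.7].
2. For every $\zeta>0$ and compact set $K$, almost surely the $D_h$-balls of radius $r\le1$ centred in $K$ have $\mu_h$-mass between $cr^{d+\zeta}$ and $Cr^{d-\zeta}$ [AFS, Theorem 1.1]. This gives (V).
3. Let $K_1,K_2$ be disjoint nontrivial continua in a connected open set $U$. Divide the $D_h$-distance from $\rho K_1$ to $\rho K_2$ inside $\rho U$ by $(\rho^{\gamma Q}e^{\gamma h_\rho(0)})^{1/d}$. The probability that the ratio is outside $[1/t,t]$ decays faster than any power of $t$, uniformly in $\rho$ [DFGPS, Proposition 3.1; GM1].
4. The mass $\mu_h(\mathbb D(0,1))$ has finite moments of all orders $0<q<1/\kappa$. For a zero-boundary GFF in $\mathbb D(0,1)$, the mass of $\mathbb D(0,1/4)$ exceeds $t\ge1$ with probability at least $ct^{-1/\kappa}$ [Wo, Theorem 1.1 and Corollary 1.2].

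For dyadic $\rho\le1/4$, let $\Lambda_\rho=\frac\rho{10}\mathbb Z^2\cap\mathbb D(0,3/2)$. For $z\in\Lambda_\rho$ define
$$u_\rho(z)=\rho^{\gamma Q}e^{\gamma(h_\rho(z)-h_1(z))},\qquad Z_\rho(z)=\frac{\mu_h(\mathbb D(z,\rho))}{\rho^{\gamma Q}e^{\gamma h_\rho(z)}}.$$
The variable $h_\rho(z)-h_1(z)$ is centred Gaussian with variance $\log(1/\rho)$, so $\mathbb Eu_\rho(z)=\rho^2$. It is independent of $Z_\rho(z)$, which has the law of $\mu_h(\mathbb D(0,1))$. Since $h_1$ is continuous, $\mu(\mathbb D(z,\rho))$ is comparable to $u_\rho(z)Z_\rho(z)$ up to random constants.

**Lemma 9.** *Fix $\zeta>0$ and $1<q<1/\kappa$. Almost surely there is $C<\infty$ such that, for all dyadic $\rho\le1/4$ and all $z\in\Lambda_\rho$, with $u=u_\rho(z)$:*

- *(i) points of $\mathbb D(z,\rho)$ at Euclidean distance at least $\rho/10$ are at $D$-distance at least $C^{-1}\rho^\zeta u^{1/d}$;*
- *(ii) some set of $D$-diameter at most $C\rho^{-\zeta}u^{1/d}$ meets every connected subset of $\mathbb D(z,\rho)$ of Euclidean diameter at least $\rho/10$;*
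- *(iii) some loop of $D$-length at most $C\rho^{-\zeta}u^{1/d}$ in the annulus $\{\rho/4<|w-z|<\rho/2\}$ separates its boundary circles;*
- *(iv) $\sum_{z'\in\Lambda_\rho}u_\rho(z')Z_\rho(z')^q\le C\rho^{-\zeta}$.*

*Proof.* For each $z$, apply result 3 with $t=\rho^{-\zeta}$ to finitely many fixed configurations, scaled by $\rho$ and translated by $z$.

For (i), use pairs of disjoint squares in a grid of mesh $\rho/100$. For (ii), cross the square circumscribed about $\mathbb D(z,\rho)$ inside each horizontal and each vertical strip of width $\rho/100$. These crossings form a connected net whose holes meet $\mathbb D(z,\rho)$ in pieces of diameter less than $\rho/10$. For (iii), cross four overlapping rectangles that form a frame in the annulus.

As $|\Lambda_\rho|=O(\rho^{-2})$, the Borel–Cantelli lemma applies. The finitely many exceptional values of $\rho$ are absorbed in $C$.

The sum in (iv) has bounded expectation, so (iv) follows from Markov's inequality and the Borel–Cantelli lemma. ∎

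Part (iii) provides the loop required in Proposition 6.

### 4.2 Volumes of hulls

*Proof of (H) and (T).* Let $|x|\le1$ and $r\ge n^{-1/d}$. Both bounds are trivial when $r$ exceeds a constant. We may thus assume that the Euclidean diameter of $B(x,r)$ lies in $(\rho/4,\rho/2]$ for a dyadic $\rho\le1/4$.

Let $z$ be a point of $\Lambda_\rho$ nearest to $x$, so that $B(x,r)\subset\mathbb D(z,\rho)$. We say that $x$ has *type* $(\rho,z)$. By result 1, $\rho\ge n^{-C}$. Hence there are $O(\log n)$ possible values of $\rho$, and the factors $\rho^{-\zeta}$ in Lemma 9 can be absorbed in $\lesssim$.

If the type $(\rho,z)$ occurs, (i) gives $u_\rho(z)\lesssim r^d$. By (ii), all points of this type are within distance $r$ of one set of diameter $\lesssim r$. By (V), their total mass is $\lesssim r^d$.

The complement of $\mathbb D(z,\rho)$ is connected, so $H(x,r)\le\mu(\mathbb D(z,\rho))\lesssim u_\rho(z)Z_\rho(z)$. Thus, if some point of type $(\rho,z)$ has $H(x,r)>t$, then
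$$u_\rho(z)Z_\rho(z)^q=\big(u_\rho(z)Z_\rho(z)\big)^q\,u_\rho(z)^{1-q}\gtrsim t^qr^{d(1-q)}.$$
By (iv), the number of such types is $\lesssim r^{d(q-1)}t^{-q}$.

If there is at least one such type, then $t\lesssim r^{d(1-1/q)}$. In every case, $\{x:H(x,r)>t\}$ has mass $\lesssim(r^d/t)^q$. We may assume $t\le1$, and $r^d\ge1/n$. Letting $q$ increase to $1/\kappa$ therefore gives (H) and (T). ∎

### 4.3 Existence of necks

*Proof of (N).* Fix a small $\theta>0$ and put $\bar u=\rho^{2(1-\kappa)}$. Call $z\in\Lambda_\rho\cap\mathbb D(0,1/4)$ *typical* if $\rho^\theta\le u_\rho(z)/\bar u\le\rho^{-\theta}$.

We first count typical points. Under the law biased by $u_\rho(z)$, the Gaussian variable $h_\rho(z)-h_1(z)$ has mean $\gamma\log(1/\rho)$. Therefore
$$\mathbb E[u_\rho(z);\,z\text{ is not typical}]\le2\rho^{2+\theta^2/(2\gamma^2)}.$$
Also $\mathbb E[Z_\rho(z);Z_\rho(z)>\rho^{-\theta}]\le C\rho^{\theta(q-1)}$ for a fixed $q\in(1,1/\kappa)$.

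Consider the sum of $u_\rho(z)Z_\rho(z)$ over $\Lambda_\rho\cap\mathbb D(0,1/4)$. It is almost surely bounded below as $\rho\to0$, because the disks cover $\mathbb D(0,1/5)$. By the two estimates above, the contribution of points that are not typical or have $Z_\rho(z)>\rho^{-\theta}$ tends to $0$ almost surely. Every other point contributes at most $\bar u\rho^{-2\theta}$.

The lattice $\frac\rho{10}\mathbb Z^2$ consists of $900$ cosets of $3\rho\mathbb Z^2$. So almost surely, for small $\rho$, one coset contains at least $\bar u^{-1}\rho^{3\theta}$ typical points.

Fix a coset. Its disks $\mathbb D(z,\rho)$ with $|z|<1/4$ are disjoint. Condition on $h$ outside these disks, which determines the typical points of the coset. In each disk, $h$ is the sum of a harmonic function $\mathfrak h_z$ and a zero-boundary GFF $h^z$, and the fields $h^z$ are independent of each other and of the conditioning. By result 4, each of the events
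$$\rho^{-\gamma Q}\mu_{h^z}(\mathbb D(z,\rho/4))>\bar u^{-\kappa}\rho^{4\theta} \tag{4}$$
has probability at least $c\bar u\rho^{-4\theta}$. If the coset has at least $\bar u^{-1}\rho^{3\theta}$ typical points, the conditional probability that (4) fails for all of them is at most $\exp(-c\rho^{-\theta})$. So almost surely, for small $\rho$, some typical $z$ satisfies (4).

The supremum of $|\mathfrak h_z-h_\rho(z)|$ on $\mathbb D(z,\rho/4)$ has a Gaussian tail, and its law does not depend on $z$ or $\rho$. Hence almost surely, for small $\rho$ and all $z$, we have $e^{\gamma(\mathfrak h_z-h_\rho(z))}\ge\rho^\theta$ on this disk. The point found above then satisfies
$$\mu(\mathbb D(z,\rho/4))\ge c\,\bar u^{1-\kappa}\rho^{6\theta}.$$

Take the loop of Lemma 9(iii) with $\zeta=\theta$, and let $A$ be the component of its complement containing $z$. Then $\operatorname{diam}\partial A\le C\bar u^{1/d}\rho^{-2\theta}$, and $1-\mu(A)$ is bounded below.

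Choose $\rho$ so that $\bar u^{1/d}\rho^{-2\theta}$ is comparable to $s=n^{-b-\eta}$. We obtain $\mu(A)\ge cs^\beta\rho^{(6+2\beta)\theta}$. If $\theta$ is small enough in terms of $\eta$, this exceeds $s^\beta n^{-\eta}$ for large $n$. This proves (N) and completes Proposition 6. ∎

## 5 Proof of the upper bound

We prove Theorem 4. Fix $\eta\in(0,a)$. Let $\delta_0$ and $r_0$ be the smallest dyadic numbers with
$$\delta_0\ge n^{-1/d+\eta},\qquad r_0\ge n^{-a+\eta}.$$
Since $d>2$, we have $\delta_0\le r_0\le1/2$ for large $n$.

Let $\mu_n$ and $\mu_n'$ be the empirical measures of the two samples. For $1\le p\le\infty$ we have $M_p=W_p(\mu_n,\mu_n')$, where $W_p$ is the Wasserstein distance. So it suffices to bound $W_p(\mu_n,\mu)$.

### 5.1 Smoothing the sample

For a Borel set $A$, define
$$I_\delta(A)=\delta^{-d}\,\mu\otimes\mu\{(x,y):D(x,y)\le3\delta,\ \mathbf 1_A(x)\ne\mathbf 1_A(y)\},$$
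$$J(A)=\sum_\delta(n\delta^d)^{-1/2}I_\delta(A).$$
The sum runs over the $O(\log n)$ dyadic numbers $\delta\in[\delta_0,1]$.

**Lemma 10.** *With probability tending to $1$, there is a probability measure $\nu\ge\mu/2$ such that $W_\infty(\mu_n,\nu)\le2\delta_0$ and $|\nu(A)-\mu(A)|\lesssim J(A)$ for all Borel sets $A$.*

*Proof.* For each $\delta$, take a maximal set of points at mutual distances greater than $\delta$, and let $\mathcal P_\delta$ be its Voronoi partition. Each cell lies between concentric balls of radii $\delta/2$ and $\delta$. Put
$$\nu_\delta=\sum_{C\in\mathcal P_\delta}\mu_n(C)\,\mu(\cdot\mid C),\qquad\nu=\nu_{\delta_0}.$$
Then $\nu_1=\mu$ and $W_\infty(\mu_n,\nu)\le2\delta_0$.

By (V), Bernstein's inequality and a union bound, with probability tending to $1$,
$$|\mu_n(E)-\mu(E)|\lesssim\sqrt{\delta^d/n}$$
whenever $E$ is a cell of $\mathcal P_\delta$, or the intersection of such a cell with a cell of $\mathcal P_{\delta/2}$ when $\delta>\delta_0$. As $n\delta_0^d\ge n^{\eta d}$, this gives $\nu\ge\mu/2$.

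For $\delta>\delta_0$, summing over $C\in\mathcal P_\delta$ and $C'\in\mathcal P_{\delta/2}$,
$$\nu_{\delta/2}(A)-\nu_\delta(A)=\sum_{C,C'}\big(\mu(A\mid C')-\mu(A\mid C)\big)\,(\mu_n-\mu)(C\cap C').$$
By (V), the first factor has absolute value
$$\lesssim\delta^{-2d}\,\mu\otimes\mu\{(x,y)\in C\times C':\mathbf 1_A(x)\ne\mathbf 1_A(y)\}.$$
If $C$ meets $C'$, then $D\le3\delta$ on $C\times C'$. So the sum has absolute value $\lesssim(n\delta^d)^{-1/2}I_\delta(A)$. Summing over $\delta$ completes the proof. ∎

### 5.2 Bounding the excess of a set by its boundary

Put $m=n^{1-2\eta}$. For dyadic $r\in[r_0,1]$, let
$$G_r=\{x:H(x,L)>mL^2r^{2d-2}\text{ for some dyadic }L\in[r,1]\}.$$
These are the points near which pairs of length $r$ may not suffice. Note that $G_1=\emptyset$.

**Lemma 11.** *Let $A$ be a Borel set with $\mu(\partial A)=0$. Suppose that $\partial A$ is covered by finitely many balls $B(z_j,r_j)$, with $r_j\in[r_0,1]$ dyadic and $z_j\notin G_{r_j}$. Then*
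$$J(A)\lesssim n^{-\eta}\sum_jr_j^d.$$

*Proof.* Let $U$ be the union of the balls, and assume first that $U$ is connected. Let $r_1$ be the smallest of their radii, and let $L$ be the smallest dyadic number at least $\min(1,2\sum_jr_j)$. Then $U\subset B(z_1,L)$.

Each component of the complement of $B(z_1,L)$ lies in $A$ or in $A^c$. So one of these two sets has mass at most $H:=H(z_1,L)$. By (V),
$$I_\delta(A)\lesssim H. \tag{5}$$

We need a second bound. If $(x,y)$ is counted in $I_\delta(A)$, a geodesic from $x$ to $y$ meets $\partial A$, so $D(x,U)\le3\delta$. If $U\subset B(x,5\delta)$, then $x\in B(z_1,5\delta)$. Otherwise $D(x,\cdot)$ takes every value in $[3\delta,5\delta]$ on $U$. Each ball accounts for an interval of values of length at most $2r_j$, so
$$\sum_j\frac{\min(r_j,\delta)}\delta\,\mathbf 1\{D(x,z_j)\le r_j+5\delta\}\ge1.$$
Integrating over $x$ and using (V), we get
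$$I_\delta(A)\lesssim\delta^d+\sum_jr_j\max(r_j,\delta)^{d-1}. \tag{6}$$

Since $\min(H,\delta^d)\le\sqrt{H\delta^d}$, the bounds (5) and (6) imply
$$(n\delta^d)^{-1/2}I_\delta(A)\lesssim\sqrt{H/n}+\sum_j(n\delta^d)^{-1/2}r_j\max(r_j,\delta)^{d-1}.$$
We bound the terms separately.

- Since $z_1\notin G_{r_1}$, we have $\sqrt{H/n}\le n^{-\eta}Lr_1^{d-1}\le4n^{-\eta}\sum_jr_j^d$.
- If $\delta\le r_j$, the $j$-th term is at most $(n\delta_0^d)^{-1/2}r_j^d\le n^{-\eta}r_j^d$.
- If $\delta>r_j$, it equals $n^{-1/2}r_j\delta^{d/2-1}\le n^{-1/2}r_j$. This is at most $n^{-\eta}r_j^d$ because $r_j\ge r_0$.

Summing over $\delta$ settles the connected case.

In general, let $U_1,\dots,U_k$ be the components of $U$, and put $K_i=\partial A\cap U_i$. These are disjoint compact sets. We use the following consequence of the Mayer–Vietoris sequence and of $H^1(\mathbb S^2;\mathbb Z/2)=0$. If $K,K'$ are disjoint compact subsets of the sphere, a locally constant $\mathbb Z/2$-valued function on $(K\cup K')^c$ is the sum of one on $K^c$ and one on $K'^c$.

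By induction, there are open sets $A_i$ with $\partial A_i\subset K_i$ and
$$\mathbf 1_A=\sum_i\mathbf 1_{A_i}\pmod 2\qquad\text{outside }\partial A.$$
As $\mu(\partial A)=0$, it follows that $J(A)\le\sum_iJ(A_i)$. The connected case applies to each $A_i$, with the balls that form $U_i$. ∎

### 5.3 Constructing the transport

Define
$$\lambda(x)=\max\Big(r_0,\ \max_{r:\,G_r\ne\emptyset}\big(r-D(x,G_r)/10\big)\Big).$$
This function is $\frac1{10}$-Lipschitz and takes values in $[r_0,1/2]$. Let $r(x)$ be the dyadic number in $(\lambda(x),2\lambda(x)]$. Then $x\notin G_{r(x)}$.

**Lemma 12.** *For large $n$, on the event of Lemma 10, there is a coupling of $\nu$ and $\mu$ supported on $\{(x,y):D(x,y)\le3\lambda(y)\}$.*

*Proof.* By Strassen's theorem [St], it suffices to prove $\nu(F)\le\mu(F^+)$ for every nonempty closed set $F$, where $F^+=\{y:D(y,F)\le3\lambda(y)\}$.

Choose $t\in(1,2)$ such that $\{y:D(y,F)=t\lambda(y)\}$ has zero mass, and put $A=\{y:D(y,F)<t\lambda(y)\}$. Then $F\subset A\subset F^+$ and $\mu(\partial A)=0$.

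Cover $\partial A$ greedily. At each step choose an uncovered point $z_j\in\partial A$ with $r_j=r(z_j)$ maximal, and add the ball $B(z_j,r_j)$. Distinct centres satisfy $D(z_i,z_j)>\max(r_i,r_j)$. So the procedure stops, and the balls $B(z_j,r_j/4)$ are disjoint. Let $E$ be their union.

For $y\in B(z_j,r_j/4)$ we have $D(y,z_j)\le\lambda(z_j)/2$. Hence
$$0<D(y,F)\le\tfrac52\lambda(z_j)\le3\lambda(y),$$
and $E\subset F^+\setminus F$.

By (V), $\mu(E)\gtrsim\sum_jr_j^d$. Lemmas 10 and 11 then give $\nu(A)\le\mu(A)+\mu(E)/2$ for large $n$, uniformly in $F$. Since $F\subset A\setminus E$ and $\nu\ge\mu/2$,
$$\nu(F)\le\nu(A)-\tfrac12\mu(A\cap E)\le\mu(A)+\tfrac12\mu(E\setminus A)\le\mu(F^+).\qquad∎$$

*Proof of Theorem 4.* Apply Lemmas 10 and 12 to both samples. With probability tending to $1$,
$$M_p\le4\delta_0+6\|\lambda\|_{L^p(\mu)}\le10\|\lambda\|_{L^p(\mu)}\qquad(1\le p\le\infty).$$

It remains to bound $\lambda$. Put $T_r=(mr^{2d-2})^{-1}$. For $r\ge r_0$ we have $T_r\le n^{-2\eta(d-2)}$. If a scale $L$ witnesses that some point belongs to $G_r$, then (H) gives
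$$L^{2-\beta}\lesssim T_r. \tag{7}$$
If $\beta\ge2$, this is impossible for large $n$, so $\lambda=r_0$. If $\beta<2$, then $L\ge r$ gives $r^{2d-\beta}\lesssim1/m$, that is, $r\lesssim m^{-b}$. In both cases $\sup\lambda\lesssim\max(r_0,m^{-b})$. As $\eta$ is arbitrary, this proves the first assertion.

Now assume (T), $\beta<2$ and $p\ge p_*$. If $\lambda(x)>r_0$, then $\lambda(x)\le r$ for some $r$ with $D(x,G_r)<10r$. By monotonicity of hull volumes, $H(x,11L)>L^2/T_r$ for some dyadic $L\ge r$ satisfying (7). For given $r$ and $L$, condition (T) shows that such points $x$ have mass
$$\lesssim(L^{d-2}T_r)^{1/\kappa}\lesssim T_r^{d/(2-\beta)}=m^{-d/(2-\beta)}r^{-p_*},$$
where we used (7) and $d-\beta=d\kappa$.

Sum over $L$ and over $r\lesssim m^{-b}$. Since $d/(2-\beta)-bp_*=bd$,
$$\int\lambda^p\,d\mu\lesssim r_0^p+m^{-d/(2-\beta)-b(p-p_*)}=r_0^p+m^{-b(p+d)}.$$
Finally, $p\ge p_*$ is equivalent to $ap\ge b(p+d)$. Taking $\eta$ small proves the second assertion. ∎

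## 6 Open questions

Theorem 2 does not give the exponent of $M_p$ for $p<p_*$, nor for finite $p$ when $\beta\ge2$. We do not expect the value $36$ in Corollary 3 to be optimal, since our transport allows all the mass to move by a distance of order $r_0$.

It would also be interesting to remove the $o(1)$ terms. Heuristically, the computation in Section 3.2 suggests that $Q_n$ has about $nr^2v^{-3/2}$ distinct regions with $v$ faces and a neck of diameter $r$. Such a region forces a pair of length about $r$ once $v$ is of order $r^8$. This gives about $nr^{-10}$ nearly independent obstructions and leads to the following conjecture.

**Conjecture 13.** *In the setting of Theorem 1, there is $c>0$ such that $\mathbb P(M_\infty\le xn^{1/10})\to\exp(-cx^{-10})$ for every $x>0$.*
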